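\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

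\title{Pinching rigidity for Thurston's earthquake flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost every earthquake orbit is determined by the times at which it pinches. We prove that any orbit whose systole becomes small only when the systole of a typical orbit does is either a time shift of that orbit or directed by a multi-curve. The same holds for Teichm\"uller horocycles and for mixed pairs. We deduce a description of the topological joinings of the two flows that are proper over one factor: over almost every point they consist of invariant tori and time shifts of Mirzakhani's conjugacy. In particular, the flows have no common proper extension, and only multi-curves give bounded earthquake orbits. The main step recovers a typical quadratic differential from its periodic directions and coarse bounds on their lengths.
\end{abstract}

\maketitle
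\tableofcontents

\section{Introduction}

\subsection*{Context.} Fix $g\geq 2$. Thurston's earthquake flow $E_t$ acts on the space $\cP=\cP^1\mathcal{M}_g$ of pairs $(X,\lambda)$, where $X$ is a closed hyperbolic surface of genus $g$ and $\lambda$ is a measured lamination of length one. The Teichm\"uller horocycle flow $u_t$ acts on the space $\cQ=\cQ^1\mathcal{M}_g$ of unit area quadratic differentials. These flows preserve probability measures of full support, the Mirzakhani measure and the Masur--Veech measure $m$, to which ``almost every'' will refer. Measure theory cannot tell the two flows apart \cite{Mir,CF1,CF2}.

\begin{theorem}[Mirzakhani, Calderon--Farre]\label{theo:conj}
There is a Borel bijection $\cO\colon\cP\to\cQ$ that carries the Mirzakhani measure to $m$ and satisfies $\cO\circ E_t=u_t\circ\cO$.
\end{theorem}

Their topological relationship is less well understood. Arana-Herrera and Wright \cite{AW} proved that no orbifold homeomorphism conjugates one to the other. They asked for a classification of the topological joinings of the two flows, and for a proof that only multi-curves give bounded earthquake orbits \cite[Problems 1.9 and A.3]{AW}. Calderon and Farre \cite{CF2} later showed that $\cO^{-1}$ is continuous at almost every point and takes bounded sets to bounded sets, and that $\cO$ lacks the second property.

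Questions about closed invariant sets involve every orbit. For horocycle flows of hyperbolic surfaces they are answered by Ratner's theory, which includes the classification of joinings \cite{Rat}. The analogue of Ratner's orbit closure theorem is false over moduli space \cite{CSW}. We prove a rigidity theorem for pairs of orbits in which one orbit is typical and the other is arbitrary.

\subsection*{No common extension.} A \emph{topological joining} is a closed set $J\subseteq\cP\times\cQ$ that is invariant under $E_t\times u_t$ and projects onto both factors. A closed set is \emph{proper over} a factor if its projection to that factor is a proper map. The graph of a topological conjugacy would be proper over both factors, so the following contains the non-conjugacy theorem of \cite{AW}.

\begin{theorem}\label{theo:none}
No topological joining is proper over both factors. Thus no flow on a locally compact Hausdorff space admits proper, continuous, equivariant maps onto both $\cP$ and $\cQ$.
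\end{theorem}

Joinings that are proper over one factor do exist, and we can describe them. Call a point of $\cP$ \emph{toral} if its lamination is a multi-curve, and a point of $\cQ$ \emph{toral} if its horizontal cylinders have total area one. The map $\cO$ matches these notions. The orbit closure of a toral point is the image of a minimal linear flow on a torus. Let $\Gamma\subseteq\cP\times\cQ$ be the support of the lift of the Mirzakhani measure to the graph of $\cO$, and let $\Gamma_s=(E_s\times\Id)\Gamma$.

\begin{theorem}\label{theo:join}
Let $J\subseteq\cP\times\cQ$ be closed and invariant.
\begin{enumerate}
\item If $J$ is proper over $\cQ$, there are a compact set $S\subseteq\bR$ and a compact invariant set $\cK\subseteq\cP$ of toral points such that
\[
J\supseteq(\cK\times\cQ)\cup\bigcup_{s\in S}\Gamma_s,
\]
with equality over almost every point of $\cQ$.
\item If $J$ is proper over $\cP$, there is a compact invariant set $\cK\subseteq\cQ$ of toral points such that $J\supseteq\cP\times\cK$, with equality over almost every point of $\cP$.
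\end{enumerate}
The exceptional null sets can be chosen independently of $J$. In (1), every pair $(S,\cK)$ with $S\neq\emptyset$ arises from a topological joining.
\end{theorem}

\subsection*{Pinching rigidity.} Given $z$ in $\cP$ or $\cQ$, let $z_t$ be its image at time $t$ under the relevant flow. Put $z^\flat=\cO(z)$ if $z\in\cP$ and $z^\flat=z$ if $z\in\cQ$. We say that $w$ \emph{pinches only with} $z$ if $z_{t_n}$ leaves every compact set whenever $(t_n)$ is a sequence in $\bR$ for which $w_{t_n}$ does. No comparison of rates is required. Our main result is the following.

\begin{theorem}\label{theo:main}
For almost every $z\in\cP$, and for almost every $z\in\cQ$, the following holds. If $w$ is any point of $\cP$ or $\cQ$ that pinches only with $z$, then either $w$ is toral or $w^\flat=u_sz^\flat$ for some $s\in\bR$.
\end{theorem}

For two earthquakes this is a statement about systoles. Suppose $(X,\lambda)$ is typical, $\mu$ is not a multi-curve, and
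\[
\sys(E_{t_n}(Y,\mu))\to0\quad\Longrightarrow\quad\sys(E_{t_n}(X,\lambda))\to0.
\]
Then $(Y,\mu)$ lies on the orbit of $(X,\lambda)$.

A point with bounded orbit pinches only with $z$ for every $z$, and it cannot lie on almost every orbit. This gives the following solution to \cite[Problem A.3]{AW}. The horocycle case, according to \cite{AW}, was considered in unpublished work of Smillie and Weiss.

\begin{corollary}\label{cor:bounded}
A point of $\cP$ or $\cQ$ has bounded orbit if and only if it is toral.
\end{corollary}

\subsection*{A few remarks.} We comment on the scope of these results and on related work.

\begin{remark}
Theorem \ref{theo:main} does not hold for every $z$. Two finite covers of the same pair $(X,\lambda)$, of equal degree, have comparable systoles at all times.
\end{remark}

\begin{remark}
Theorem \ref{theo:join} is not a complete solution of \cite[Problem 1.9]{AW}. It does not treat joinings that are proper over neither factor. It also does not describe the fibers over the exceptional set, which can always be enlarged by adding a product of two invariant tori to $J$.
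\end{remark}

\begin{remark}
For the diagonal action of the whole group $\SL(2,\bR)$ on products of strata, measure rigidity is due to Brown, Eskin, Filip and Rodriguez Hertz \cite{BEFR}. The resulting subvarieties and their Hodge theory are studied in \cite{CW,Zha,Bar}. Zhang's classification of quasidiagonals in strata of Abelian differentials \cite{Zha} is the closest of these to our Proposition \ref{prop:rigid}. We use neither these results nor the Eskin--Mirzakhani theorem.
\end{remark}

\subsection*{Outline of the proof.} Put $x=z^\flat$ and $y=w^\flat$. A nearly horizontal cylinder of $y$ causes a long pinching, centered at a time determined by its slope. The hypothesis forces $x$ to have a saddle connection of almost the same slope. The proof turns this observation into an equality of surfaces in four steps.
\begin{enumerate}
\setlength{\itemsep}{5pt}
\item If the slopes agree exactly and the periods of $x$ are as transcendental as possible, then the periods of $x$ and $y$ differ by a symplectic map (Proposition \ref{prop:linear}). The use of transcendence as a form of genericity follows Wright \cite{Wri}.
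\item If lengths are also controlled, this map preserves Hodge structures, and Royden's theorem gives $y=x$ (Proposition \ref{prop:rigid}). We adapt Filip's method of combining subharmonicity with a finite invariant measure \cite{Fil}.
\item Renormalization turns approximate agreement of slopes into exact agreement, as in Schwartz's work on patterns of horoballs \cite{Sch}. Hence the renormalizations of $x$ and $y$ are very close (Proposition \ref{prop:close}).
\item It follows that $x$ and $y$ differ by a real cohomology class. Long twists in cylinders show that this class is a time shift (Proposition \ref{prop:flat}).
\end{enumerate}
Section \ref{sec:join} returns to hyperbolic surfaces and proves the theorems above.

\subsection*{Open problems.} Two extensions seem natural.

\begin{question}
Does every topological joining contain either some $\Gamma_s$ or a set of the form $\cP\times\{y\}$?
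\end{question}

\begin{question}
Suppose the pinching times of a typical orbit agree with those of another orbit up to a quasi-isometry of $\bR$. Must this quasi-isometry be at bounded distance from an affine map?
\end{question}

\section{A transcendence argument using periodic directions}

The goal of this section is to recover the periods of a surface from its periodic directions. The statement needs some notation.

Let $G=\SL(2,\bR)$, $a_t=\mathrm{diag}(e^t,e^{-t})$ and $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Write $e_1,e_2$ for the standard basis of $\bR^2=\bC$ and $v\wedge v'$ for the determinant. Let $d=6g-6$, and let $\cQ^\circ\subseteq\cQ$ be the principal stratum. The measure $m$ is mixing for $a_t$ and $u_t$, by \cite{Mas82,Vee} and the Howe--Moore theorem.

A \emph{flat surface} $y$ is a closed connected Riemann surface, with finitely many marked points, together with a non-zero integrable meromorphic quadratic differential $q$. Cylinders are maximal and avoid zeros, poles and marked points. Their directions are dense \cite{Mas86}. Let $\widehat y$ be the possibly disconnected double cover on which $\sqrt q$ is defined, and let $\iota$ be its involution. Let $H(y)$ be the $(-1)$-eigenspace of $\iota$ in $H_1(\widehat y;\bR)$, with its rational structure and with symplectic form $\omega$ equal to twice the intersection form. If $y$ has genus $g'$ and $k$ singularities of odd order, then
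\begin{equation}\label{eq:dim}
\dim H(y)=\begin{cases}2g'&\text{if $q$ is a square,}\\ 2g'-2+k&\text{otherwise.}\end{cases}
\end{equation}
Thus $\dim H(y)\leq d$ for $y\in\cQ$, with equality exactly on $\cQ^\circ$.

Integration of $\sqrt q$ defines the period map $p_y\colon H(y)\to\bR^2$. A cylinder $\gamma$ has a rational class $[\gamma]=\frac12(\widetilde\gamma-\iota\widetilde\gamma)$, defined up to sign, where $\widetilde\gamma$ lifts a core curve. Its holonomy is $\hol(\gamma)=p_y[\gamma]$. For a surface in $\cQ^\circ$ the same formulas apply to saddle connections, since all zeros are branch points. The period map gives local coordinates on the principal stratum.

For linear $p\colon H(y)\to\bR^2$, define $p^*\colon\bR^2\to H(y)$ by $\omega(h,p^*v)=ph\wedge v$. Then $p_yp_y^*=\area(y)\Id$. If $y$ has area one, $p_y^*v$ is the asymptotic cycle of the straight line flow on $\widehat y$ with velocity $v$, with respect to normalized area. For almost every unit vector $v$ this flow is uniquely ergodic on each component \cite{KMS}, and there is no saddle connection or cylinder in direction $v$. For such $v$,
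\begin{equation}\label{eq:cycle}
[\gamma_n]/|\hol(\gamma_n)|\longrightarrow p_y^*v
\end{equation}
whenever the $\gamma_n$ are cylinders whose directions converge to $v$. If $y\in\cQ^\circ$ the same holds for saddle connections.

Call $x\in\cQ^\circ$ \emph{generic} if the $2d$ entries of $p_x$ in a rational basis generate a field of transcendence degree $2d-1$. Almost every $x$ is generic. The only rational polynomials vanishing at such a $p_x$ are the multiples of $\area-1$, so no non-zero homogeneous one vanishes there. This has the following consequences.
\begin{enumerate}
\item[(G1)] Rational classes with parallel periods are proportional.
\item[(G2)] A rational endomorphism of $H(x)$ that preserves $\ker p_x$ is a scalar.
\end{enumerate}
Indeed, each hypothesis is a system of homogeneous equations in $p_x$, and therefore holds for every $p$. By (G2), the symmetries of a generic surface act trivially on period coordinates. So the projection from $\cQ^1\cT_g$ to $\cQ$ is an ordinary covering near a generic point.

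\begin{proposition}\label{prop:linear}
Let $x$ be generic and let $y$ be a unit area flat surface with $\dim H(y)\leq d$. Suppose every cylinder of $y$ is parallel to a saddle connection of $x$. Then there is a unique linear map $A\colon H(y)\to H(x)$ such that $p_y=p_xA$ and such that $A[\gamma]\in\bR[\sigma]$ whenever a cylinder $\gamma$ of $y$ is parallel to a saddle connection $\sigma$ of $x$. This map is a symplectic isomorphism and a real multiple of a rational map.
\end{proposition}

We first record that there are many cylinders, in an algebraic sense.

\begin{lemma}\label{lem:quadric}
Let $x$ be generic. No non-zero quadratic form on $H(x)$ vanishes on a family of cylinders or saddle connections with dense directions. Moreover, there are finitely many cylinders whose directions define an immersion of a neighborhood of $x$ in $\cQ^\circ$ into a torus.
\end{lemma}

\begin{proof}
The forms vanishing on the family make up a rational subspace. By \eqref{eq:cycle}, a rational form in this subspace vanishes at $p_x^*v$ for almost every $v$, and hence at $p_x^*e_1$. By genericity it is zero.

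Choose finitely many cylinders on which no non-zero quadratic form vanishes. If a tangent vector $\dot p$ fixes their directions to first order, then $\dot ph\wedge p_xh=0$ for these classes $h$, and hence for all $h$. This forces $\dot p$ to be a multiple of $p_x$. Since the area is fixed, $\dot p=0$.
\end{proof}

The idea of the next proof is to deform $x$ and $y$ together by applying a derivation of the field $\bR$ to their periods.

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Write $p=p_x$ and $r=p_y$. Let $T\subseteq H(y)\otimes H(x)$ be the rational subspace spanned by the tensors $[\gamma]\otimes[\sigma]$ with $\gamma$ parallel to $\sigma$. The functional $h\otimes k\mapsto rh\wedge pk$ vanishes on $T$. Applying \eqref{eq:cycle} on both surfaces shows that $r^*v\otimes p^*v\in T$ for almost every $v$, and hence for all $v$.

Let $W=\ker p$ and $W'=\ker r$. These are the symplectic complements of the images of $p^*$ and $r^*$, and $\dim W'\leq\dim W$. Consider any linear $\dot p\colon H(x)\to\bR^2$ with $\dot pp^*=0$. Equivalently, $\dot p^*\in\Hom(\bR^2,W)$. Such a $\dot p$ is tangent to the quadric $\{\area=1\}$ at $p$.

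By genericity, the derivations $\bQ(p)\to\bR$ form a real vector space of dimension $2d-1$, and evaluation at $p$ identifies it with the tangent space of the quadric. Each of them extends to a derivation of $\bR$. So we can choose a derivation $D$ of $\bR$, depending linearly on $\dot p$, with $Dp=\dot p$. Set $\dot r=Dr$. Since $T$ is rational, we may apply $D$ to the two properties of $T$ above, taking $v$ rational and then using continuity. This gives
\begin{gather}
h\otimes k\mapsto\dot rh\wedge pk+rh\wedge\dot pk\quad\text{vanishes on }T,\label{eq:lin1}\\
\dot r^*v\otimes p^*v+r^*v\otimes\dot p^*v\in T\quad\text{for all }v\in\bR^2.\label{eq:lin2}
\end{gather}

Evaluating \eqref{eq:lin1} on $r^*v\otimes p^*v$ gives $\dot rr^*v\wedge v=0$ for all $v$, so $\dot rr^*$ is a scalar. Applying $D$ to $rr^*=\Id$ shows that its trace is zero. Hence $\dot rr^*=0$, and we have a linear map
\[
\Delta\colon\Hom(\bR^2,W)\to\Hom(\bR^2,W'),\qquad\dot p^*\mapsto\dot r^*.
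\]
Now evaluate the functional \eqref{eq:lin1} associated to $\dot p_1$ on the tensor \eqref{eq:lin2} associated to $\dot p_2$. Two of the four terms vanish, and what remains is
\[
\omega(\dot r_2^*v,\dot r_1^*v)=\omega(\dot p_2^*v,\dot p_1^*v).
\]
Thus $\Delta$ preserves each of the forms $\Omega_v(\psi_1,\psi_2)=\omega(\psi_1v,\psi_2v)$.

The form $\Omega_{e_1}+\Omega_{e_2}$ is non-degenerate, so $\Delta$ is injective. By dimension it is bijective. It therefore matches the radicals $\{\psi:\psi v=0\}$ of $\Omega_v$ on the two sides. Taking $v=e_1$, $e_2$ and $e_1+e_2$, we find that $\Delta\psi=B\circ\psi$ for a single symplectic isomorphism $B\colon W\to W'$. Define a symplectic isomorphism $A$ by $Ar^*=p^*$ and $A|_{W'}=B^{-1}$. Then $r=pA$ and $\dot r=\dot pA$.

Suppose $\gamma$ is parallel to $\sigma$, say $r[\gamma]=c\,p[\sigma]$. Then $k=A[\gamma]-c[\sigma]$ lies in $W$, and \eqref{eq:lin1} says that $\dot pk\wedge p[\sigma]=0$. The restriction of $\dot p$ to $W$ is arbitrary, so $k=0$.

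Finally, consider the rational space of linear maps $A'$ with $A'[\gamma]\in\bR[\sigma]$ for all parallel pairs. Each of these classes $[\sigma]$ is an eigenvector of $A'A^{-1}$. Being an eigenvector is a quadratic condition, and these saddle connections have dense directions. By Lemma \ref{lem:quadric}, $A'A^{-1}$ is a scalar. So the space is the line $\bR A$, which proves uniqueness and rationality.
\end{proof}

\section{An isometry of cotangent spaces}

We now add a bound on lengths and recover the surface itself. For a cylinder $\gamma$ put
\[
\nu(\gamma)=\hol(\gamma)/\area(\gamma).
\]
This vector transforms linearly under $G$, and its norm is the reciprocal of the height of $\gamma$. Say that $\gamma$ is \emph{$(C,\eta)$-matched} on $x$ if $x$ has a saddle connection $\sigma$ with
\[
|\hol(\sigma)-c\,\nu(\gamma)|\leq\eta\quad\text{for some }c\in[-C,C].
\]
For $C\geq1$, let $Z_C\subseteq\cQ^\circ\times\cQ$ be the set of pairs $(x,y)$ such that every cylinder of $y$ is $(C,0)$-matched on $x$. It is $G$-invariant and contains the diagonal. Call $x$ \emph{rigid} if it is generic and, for every $C$, the only $y$ with $(x,y)\in Z_C$ is $x$.

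\begin{proposition}\label{prop:rigid}
Almost every $x\in\cQ^\circ$ is rigid.
\end{proposition}

We start with a compactness statement. It allows errors, which will be needed in the next section.

\begin{lemma}\label{lem:limit}
Suppose $x_n\to x$ with $x$ generic. Let $y_n\in\cQ$, $\eta_n\to0$ and $\theta<1$. Suppose each $y_n$ has a possibly empty family of exceptional cylinders, of total area at most $\theta$, whose largest circumference tends to zero. Suppose every other cylinder of $y_n$ of height at least $C\eta_n$ is $(C,\eta_n)$-matched on $x_n$. Then a subsequence of $y_n$ converges to some $y\in\cQ$ with $(x,y)\in Z_C$.
\end{lemma}

\begin{proof}
The lengths of the saddle connections of the $x_n$ are bounded below. Hence the heights of the non-exceptional cylinders of the $y_n$ are bounded above for large $n$. As $\theta<1$, this rules out the third alternative of Lemma \ref{lem:degenerate}. Let $y$ be the limit provided by the first or the second.

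A cylinder $\gamma$ of $y$ is a limit of cylinders of $y_n$, and these are eventually non-exceptional and matched. The matching saddle connections have lengths bounded above and below. A subsequence of them converges to a concatenation of saddle connections of $x$, all parallel to $\gamma$, of total length at most $C|\nu(\gamma)|$. So $\gamma$ is $(C,0)$-matched on $x$. After rescaling $y$, Proposition \ref{prop:linear} gives $\dim H(y)=d$. This rules out the second alternative.
\end{proof}

The same passage to the limit shows that $Z_C$ is closed.

\begin{lemma}\label{lem:finite}
The fiber of $Z_C$ over a generic point $x$ is finite.
\end{lemma}

\begin{proof}
The fiber is compact by Lemma \ref{lem:limit}. If $y$ belongs to it, then $y\in\cQ^\circ$ and $p_y=p_xA$ with $A$ as in Proposition \ref{prop:linear}. A symplectic multiple of a rational map has algebraic entries, so $y$ is generic. Take cylinders on $y$ as in Lemma \ref{lem:quadric}. On nearby points of the fiber they are parallel to saddle connections of $x$ of bounded length. There are finitely many of those, so $y$ is isolated.
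\end{proof}

Next we need a way to compare Hodge structures. Let $H$ be a real symplectic space of dimension $d$, and write $\omega$ also for the dual form on $H^*\otimes\bC$. Call a complex Lagrangian subspace \emph{positive} if the Hermitian form $i\omega(\alpha,\overline\alpha)$ is positive definite on it. We choose the sign so that the space $H^{1,0}(x)$ of anti-invariant holomorphic forms on $\widehat x$ is positive. Each positive Lagrangian defines a Hodge norm on $H^*\otimes\bC$.

Given positive Lagrangians $V$ and $V'$, let $\varphi$ be the restriction of $\omega$ to $V\times V'$. It vanishes exactly when $V=V'$. Using the Hilbert--Schmidt norm, put
\[
f(V,V')=\log\bigl(d/2+2\|\varphi\|^2\bigr).
\]
Expand an orthonormal basis of $V'$ in an orthonormal basis of $V$ and its conjugate. This shows that $2e^f$ is the squared Hilbert--Schmidt norm of the identity map between the two Hodge norms.

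\begin{lemma}\label{lem:hodge}
Let $V_\zeta$ and $V'_\zeta$ be holomorphic families of positive Lagrangians over a connected complex manifold. Then $f(V_\zeta,V'_\zeta)$ is plurisubharmonic. If it is constant, then either $V_\zeta=V'_\zeta$ for all $\zeta$, or $\bigcap_\zeta V_\zeta\neq0$.
\end{lemma}

\begin{proof}
Fix a base point $0$. Projection along $\overline{V_0}$ is an isomorphism $V_\zeta\to V_0$, whose inverse $s_\zeta$ depends holomorphically on $\zeta$. The Hermitian form is negative definite on $\overline{V_0}$, so $\|s_\zeta\alpha\|\leq\|\alpha\|$, with equality only if $s_\zeta\alpha=\alpha$. Define $s'_\zeta$ in the same way. Then $\Phi_\zeta=\varphi_\zeta\circ(s_\zeta\times s'_\zeta)$ is a holomorphic family of bilinear forms on $V_0\times V'_0$. It satisfies $\|\Phi_\zeta\|\leq\|\varphi_\zeta\|$, with equality at $0$. So $f$ is supported from below at each point by a plurisubharmonic function, which proves the first claim.

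Suppose $\|\varphi_\zeta\|$ is a non-zero constant. By the maximum principle $\Phi_\zeta=\varphi_0$ for all $\zeta$. Let $\alpha_j$ be an orthonormal basis of singular vectors of $s_\zeta$, with singular values $c_j\leq1$. Then
\[
\|\varphi_0\|^2=\|\varphi_\zeta\|^2\geq\sum_jc_j^{-2}\|\varphi_0(\alpha_j,\cdot)\|^2,
\]
so $\varphi_0(\alpha_j,\cdot)=0$ whenever $c_j<1$. Hence $s_\zeta$ is the identity on the orthogonal complement of the left kernel of $\varphi_0$. This complement is non-zero and independent of $\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
It suffices to treat one integer $C$. By Lemma \ref{lem:finite} and ergodicity, almost all fibers of $Z_C$ have the same finite cardinality. Integrating counting measure on the fibers against $m$ gives a finite $G$-invariant measure $\rho$ on $Z_C$.

The conditions characterizing $A$ in Proposition \ref{prop:linear} are $G$-invariant. So $A$ is defined, and is parallel, along the whole orbit of $\rho$-almost every pair $(x,y)$. Use it to identify $H(y)$ with $H(x)$, and set $f(x,y)=f(H^{1,0}(x),H^{1,0}(y))$.

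We claim that $f$ takes finitely many values off a $\rho$-null set. Both Hodge structures vary holomorphically over the Teichm\"uller disc $\mathrm{SO}(2)\backslash G$, so $f$ is subharmonic on it. Since $f>0$, the same is true of $\sqrt{1+f^2}$. Hodge norms change by a factor of at most $e^{|t|}$ under $a_t$ \cite{For}. So if $\chi$ is either of these two functions and $b\in G$, then $\chi\circ b-\chi$ is bounded. Its $\rho$-integral is zero, as one sees by truncating $\chi$. The sub-mean value inequality over circles of any given radius is therefore an equality almost everywhere, for both functions. Strict convexity of $\sqrt{1+t^2}$ now shows that $f$ is $G$-invariant. By ergodicity, the finite set of its values on the fiber over $x$ is almost surely independent of $x$. This proves the claim.

There are countably many possibilities for $A$ and for a pair of period charts. Consequently, $\rho$-almost every pair $(x,y)$ lies on the graph of a map $F$ with the following properties.
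\begin{itemize}
\item Its domain $\cU$ is a connected open set in the principal stratum of $\cQ\cT_g=T^*\cT_g$, where the area is not normalized.
\item In period coordinates it is $p\mapsto pA$, for a fixed symplectic map $A$.
\item The function $x'\mapsto f(H^{1,0}(x'),H^{1,0}(Fx'))$ is constant on a positive measure set of unit area points of $\cU$.
\end{itemize}
This function is real analytic and unchanged by scaling, so it is constant on $\cU$. A class lying in $H^{1,0}(x')$ for every $x'\in\cU$ is $\omega$-orthogonal to every $p_{x'}\in H^{1,0}(x')$. These periods fill an open set, so the class is zero. By Lemma \ref{lem:hodge}, $H^{1,0}(x')=H^{1,0}(Fx')$ throughout $\cU$.

In period coordinates, $H^{1,0}$ is the tangent space to the fiber of $T^*\cT_g\to\cT_g$: a variation $\dot q$ within the fiber corresponds to $\dot q/(2\sqrt q)$. After shrinking $\cU$ around $x$, the holomorphic map $F$ therefore covers a local biholomorphism $F_0$ of $\cT_g$.

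If a variation of $q$ changes the complex structure by the Beltrami differential $\mu$, then the $(0,1)$-part of the variation of $\sqrt q$ is $\mu\sqrt q$. So $\omega(p,\dot p)$ is a fixed non-zero multiple of $\int\mu q$, the tautological one-form of $T^*\cT_g$. Since $A$ is symplectic, $F$ preserves this form. It follows that $F=(dF_0^*)^{-1}$.

In particular, on the fiber through $x$ the map $F$ is the restriction of a complex linear isomorphism $Q(X)\to Q(Y)$ between the spaces of quadratic differentials on the Riemann surfaces underlying $x$ and $y$. This isomorphism preserves area, which is the $L^1$ norm, on an open set. Area is real analytic on the differentials with simple zeros, and the complement of a complex hypersurface is connected and dense. So the isomorphism is an isometry.

Royden's theorem \cite{Roy} says that every complex linear $L^1$ isometry $Q(X)\to Q(Y)$ is induced by a biholomorphism, up to a scalar of modulus one. Thus $y$ is the image of $x$ under a rotation $b$, and $p_xA=p_y=b\,p_xM$ for a rational isomorphism $M\colon H(y)\to H(x)$. Then $AM^{-1}$ preserves $\ker p_x$, so it is a scalar by (G2). Hence $b=\pm\Id$ and $y=x$.
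\end{proof}

\section{Renormalizing the pinching times}

Here we show that shared pinching times force the renormalizations of two surfaces to be close. We use the following consequence of the non-divergence theorem of Minsky and Weiss \cite[Theorem 6.3]{MW}. There is $\epsilon_0=\epsilon_0(g)>0$ such that, if $u_tx$ has a saddle connection shorter than $\epsilon_0$ for every $t$ in a compact interval, then one saddle connection has length at most $1$ on the whole interval.

For $x\in\cQ^\circ$, $y\in\cQ$ and $R\geq1$, consider the condition
\begin{equation}\label{eq:hyp}
\parbox{0.82\linewidth}{for every $t\in\bR$ such that $u_ty$ has a cylinder of height at least $R$, the surface $u_tx$ has a saddle connection shorter than $\epsilon_0$.}
\end{equation}

Let $\dist$ be the path metric of \cite{AGY} on $\cQ^\circ$ and on its preimage in $\cQ^1\cT_g$. It is defined by the norm $\sup_\sigma|\dot p[\sigma]|/|p_x[\sigma]|$, where $\sigma$ ranges over saddle connections. It is locally bi-Lipschitz to the distance in period coordinates, and each $b\in G$ is $\|b\|^2$-Lipschitz. Put $\eta(b)=|be_1|$, so that $\eta(a_{-t})=e^{-t}$.

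\begin{proposition}\label{prop:close}
Suppose \eqref{eq:hyp} holds and $y$ is not toral. Let $K$ be a compact set of rigid points. There are $\eta_0,C'>0$ such that, whenever $bx\in K$ and $\eta(b)\leq\eta_0$, we have $by\in\cQ^\circ$ and
\[
\dist(bx,by)\leq C'\eta(b).
\]
\end{proposition}

The link with the previous section is the following estimate.

\begin{lemma}\label{lem:match}
Suppose \eqref{eq:hyp} holds, and let $C=2R$ and $b\in G$. If $\gamma$ is a non-horizontal cylinder of $y$ and $b\gamma$ has height at least $C\eta(b)$, then $b\gamma$ is $(C,\eta(b))$-matched on $bx$.
\end{lemma}

\begin{proof}
Write $\nu(\gamma)=(\alpha,\beta)$. Then
\[
0<|\beta|=|be_1\wedge b\nu(\gamma)|\leq\eta(b)\,|\nu(b\gamma)|\leq1/C.
\]
Let $I$ be the closed interval with center $t_0=-\alpha/\beta$ and radius $1/(C|\beta|)$. For $t\in I$ we have $|u_t\nu(\gamma)|\leq1/R$, so $u_t\gamma$ has height at least $R$. Hence $x$ has a saddle connection whose holonomy $v=(v_1,v_2)$ satisfies $|u_tv|\leq1$ on $I$. This gives $|v_2|\leq C|\beta|$.

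Put $c=v_2/\beta$. Then $|c|\leq C$ and $v-c\,\nu(\gamma)=(v_1+t_0v_2)e_1$, where $|v_1+t_0v_2|\leq1$. Applying $b$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:close}]
Suppose the conclusion fails, with $C'=n$, for elements $b_n$ with $b_nx\in K$ and $\eta_n=\eta(b_n)\to0$. Write $x_n=b_nx$ and $y_n=b_ny$. We may assume $x_n\to x_\infty\in K$.

The horizontal cylinders of $y$ have total area less than one, and their circumferences on $y_n$ are $O(\eta_n)$. Declare them exceptional. By Lemmas \ref{lem:match} and \ref{lem:limit}, and since $x_\infty$ is rigid, $y_n\to x_\infty$ along a subsequence.

Let $\gamma$ be one of the finitely many cylinders of $x_\infty$ given by Lemma \ref{lem:quadric}. It persists on $x_n$ and $y_n$. For large $n$ its copy on $y_n$ is matched by a saddle connection $\sigma_n$ of $x_n$, whose length is bounded above and below. After passing to a subsequence, $[\sigma_n]$ is constant. Its period on $x_\infty$ is parallel to that of $[\gamma]$, so the two classes are proportional by (G1). Thus $\sigma_n$ is exactly parallel to the copy of $\gamma$ on $x_n$.

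It follows that the directions of $\gamma$ on $x_n$ and on $y_n$ differ by $O(\eta_n)$. These directions define an immersion, so $\dist(x_n,y_n)=O(\eta_n)$. This is a contradiction.
\end{proof}

\section{Twisting in cylinders}

This section completes the flat version of Theorem \ref{theo:main}.

\begin{proposition}\label{prop:flat}
For almost every $x$, every non-toral $y\in\cQ$ satisfying \eqref{eq:hyp} for some $R$ is of the form $u_sx$.
\end{proposition}

Call a cylinder \emph{$L$-bounded} if its circumference and height both lie in $[1/L,L]$. If $e$ is a unit vector in the direction of a cylinder $\gamma$, let $N_\gamma(s)\in G$ be the shear $v\mapsto v+s(e\wedge v)e$. The next lemma provides long shears that end in a fixed compact set of rigid points.

\begin{lemma}\label{lem:return}
There are compact sets $K_1\subseteq K_2\subseteq\cdots$ of rigid points, of positive measure, and constants $L_i$, with the following properties.
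\begin{enumerate}
\item If $x\in K_i$ and $\xi\in H(x)^*$ has Hodge norm $\|\xi\|$, then $|\xi[\gamma]|\geq\|\xi\|/L_i$ for some $L_i$-bounded cylinder $\gamma$.
\item For almost every $x$ and every rational $\delta>0$ there is an $i$ such that the following holds for infinitely many $n\in\mathbf N$. The surface $a_{-n}x$ lies in $K_i$, and $N_\gamma(e^{\delta n})a_{-n}x\in K_{i+1}$ for each of its $L_i$-bounded cylinders $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:rigid} there are compact sets of rigid points of measure arbitrarily close to one. Suppose $K_i$ has been chosen with $m(K_i)>1-2^{-i}$. By Lemma \ref{lem:quadric}, cylinder classes span $H(x)$ at each generic point. Cylinders persist nearby, so compactness gives an $L_i$ satisfying (1).

The cores of the $L_i$-bounded cylinders of a surface are distinct simple closed curves, any two of which intersect at most $L_i^2$ times. Their number is therefore bounded by a constant $M_i\geq1$. Choose $K_{i+1}\supseteq K_i$ whose complement has measure less than $2^{-i-1}/M_i$.

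Give the space of pairs $(x,\gamma)$ the measure obtained by integrating counting measure against $m$. The bijection $(x,\gamma)\mapsto(N_\gamma(s)x,\gamma)$ preserves this measure. Indeed, in period coordinates for a basis containing $[\gamma]$, it fixes the period of $\gamma$ and acts on the other periods by a unimodular map depending only on that one. It also preserves area and commutes with scaling.

This bijection does not change the circumference or height of $\gamma$. So, for every $s$, the set of $x$ such that $N_\gamma(s)x\notin K_{i+1}$ for some $L_i$-bounded $\gamma$ has measure less than $2^{-i}$. For each $n$, the condition in (2) thus holds on a set of measure at least $1-2^{1-i}$. It holds for infinitely many $n$ on a set of at least the same measure. Now let $i\to\infty$.
\end{proof}

Fix $x$ as in Lemma \ref{lem:return}(2), and write $x_n=a_{-n}x$. Let $\|\cdot\|_n$ be the Hodge norm of $x_n$, transported to $H(x)^*$. We impose two more conditions of full measure. First, by Birkhoff's theorem, the gap following a visit of $x_n$ to $K_1$ is $o(n)$. Second, every non-zero $\xi\in H(x)^*$ that vanishes on $p_x^*\bR^2$ satisfies
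\begin{equation}\label{eq:exponent}
\|\xi\|_n=e^{-\kappa n+o(n)}\quad\text{for some }\kappa\in(-1,1).
\end{equation}
This follows from Oseledets' theorem and the following result of Forni \cite{For}, applied to the double covers. For every ergodic $a_t$-invariant probability measure on a stratum of Abelian differentials, the exponents $\pm1$ of the Kontsevich--Zorich cocycle are simple.

Let $y$ be as in Proposition \ref{prop:flat}, and fix a lift $\widetilde x\in\cQ^1\cT_g$ of $x$.

\begin{lemma}\label{lem:leaf}
There is a lift $\widetilde y$ of $y$ such that $\dist(a_{-n}\widetilde x,a_{-n}\widetilde y)\to0$ along the visits of $x_n$ to any $K_i$. Under the resulting identification of $H(y)$ with $H(x)$, we have $p_y=p_x+\xi e_1$ for some $\xi\in H(x)^*$.
\end{lemma}

\begin{proof}
At each sufficiently late visit $n$ to $K_i$, Proposition \ref{prop:close} gives a lift of $y$ with $\dist(a_{-n}\widetilde x,a_{-n}\widetilde y)=O(e^{-n})$. By the next visit, a shortest path joining these points has grown to length at most $e^{-n+o(n)}$. Nearby lifts are unique over $K_i$. So the lift and the identification of homology are eventually constant. They do not depend on $i$, because the $K_i$ are nested.

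Write $p_y-p_x=\xi e_1+\xi'e_2$. After applying $a_{-n}$ this difference becomes $e^{-n}\xi e_1+e^n\xi'e_2$, so $\|\xi'\|_n=O(e^{-2n})$ along the visits to $K_1$. Since $\|\xi'\|_n\geq e^{-n}\|\xi'\|_0$, we conclude that $\xi'=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Both surfaces have area one, so $\xi(p_x^*e_1)=0$. Hence $\xi=s\operatorname{Im}p_x+\xi_0$, where $s\in\bR$ and $\xi_0$ vanishes on $p_x^*\bR^2$. If $\xi_0=0$, then at a late visit to $K_1$ the points $a_{-n}\widetilde y$ and $a_{-n}u_s\widetilde x$ lie in one chart and have the same periods. In this case $y=u_sx$.

Suppose $\xi_0\neq0$. As $\|\operatorname{Im}p_x\|_n=O(e^{-n})$, the class $\xi$ also satisfies \eqref{eq:exponent}. Choose a rational $\delta$ with
\[
\max(\kappa,0)<\delta<(1+\kappa)/2.
\]
Let $i$ and the infinite set of times $n$ be given by Lemma \ref{lem:return}(2). Implicit constants below are independent of $n$. At each of these times choose an $L_i$-bounded cylinder $\gamma$ of $x_n$ with $|\xi[\gamma]|\geq\|\xi\|_n/L_i$, and put $b=N_\gamma(e^{\delta n})a_{-n}$. Then $bx\in K_{i+1}$, and
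\[
\eta(b)=O(e^{(\delta-1)n})\to0,\qquad\dist(b\widetilde x,b\widetilde y)=O\bigl(e^{2\delta n}e^{-n}\|\xi\|_n\bigr)\to0.
\]
So $b\widetilde y$ is the unique lift of $by$ near $b\widetilde x$, and Proposition \ref{prop:close} shows that their distance is $O(\eta(b))$. Their periods differ by $h\mapsto\xi(h)\,be_1$. Dividing by $\eta(b)$, we obtain
\begin{equation}\label{eq:bounded}
|\xi[\sigma']|=O(|\hol(\sigma')|)\quad\text{for every saddle connection $\sigma'$ of $bx$.}
\end{equation}

Let $\sigma$ and $\sigma'$ be shortest saddle connections crossing the cylinder $\gamma$ on $x_n$ and on $bx$ respectively, with the same endpoints on its boundary. Both have length at most $2L_i$. The shear twists the cylinder, so $[\sigma']=[\sigma]+j[\gamma]$ with $|j|$ comparable to $e^{\delta n}$. Therefore
\[
|\xi[\sigma']|\geq\bigl(|j|/L_i-O(1)\bigr)\|\xi\|_n=e^{(\delta-\kappa)n+o(n)}\to\infty.
\]
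This contradicts \eqref{eq:bounded}.
\end{proof}

\section{Joinings of the two flows}\label{sec:join}

It remains to pass from flat to hyperbolic surfaces. We recall how $\cO$ is defined in \cite{CF1}. Two measured foliations \emph{bind} if every non-zero measured lamination has positive intersection with one of them. Taking vertical and horizontal foliations is a homeomorphism from the non-zero differentials in $\cQ\cT_g$ to the set of binding pairs \cite{GM}. The differential $\cO(X,\lambda)$ has horizontal foliation $\lambda$. Its vertical foliation $\cO_\lambda(X)$ has as leaves the fibers of the closest point projection to $\lambda$, and its transverse measure is length along $\lambda$. Projection to a geodesic does not increase length, and so
\begin{equation}\label{eq:ortho}
i(\alpha,\cO_\lambda(X))\leq\ell_\alpha(X)
\end{equation}
for every simple closed curve $\alpha$. Moreover $i(\lambda,\cO_\lambda(X))=\ell_\lambda(X)=1$.

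\begin{lemma}\label{lem:compare}
The preimage under $\cO$ of a compact set is relatively compact. If $z$ ranges over a compact subset of $\cP$ or of $\cQ$, the cylinders of $z^\flat$ have bounded height.
\end{lemma}

\begin{proof}
The first statement is \cite[Proposition 5.1 and Corollary 5.2]{CF2}. For the second, lift the compact set to a compact set over Teichm\"uller space, and fix two simple closed curves that fill the surface. The flat length of a curve is at most the sum of its intersection numbers with the two foliations. So these two curves have bounded flat length on $z^\flat$, by \eqref{eq:ortho} when $z\in\cP$ and by continuity when $z\in\cQ$. Every cylinder is crossed by one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Suppose $x=z^\flat$ satisfies Proposition \ref{prop:flat}, and $w$ pinches only with $z$. Consider the times $t$ at which $u_tx$ has no saddle connection shorter than $\epsilon_0$. At these times $u_tx$ stays in a compact set. Hence so does $z_t$, by Lemma \ref{lem:compare}, and therefore so does $w_t$. By Lemma \ref{lem:compare} again, the cylinders of $u_tw^\flat$ have bounded height at these times. This is condition \eqref{eq:hyp} for $y=w^\flat$ and some $R$, and Proposition \ref{prop:flat} applies.
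\end{proof}

The difference between the two parts of Theorem \ref{theo:join} comes from the next lemma. Calderon and Farre observed the same phenomenon for the full graph of $\cO$ \cite[Example 5.5]{CF2}. We need it for the set $\Gamma$.

\begin{lemma}\label{lem:improper}
The set $\Gamma$ is not proper over $\cP$.
\end{lemma}

\begin{proof}
Take a pants decomposition $\alpha_1,\dots,\alpha_{3g-3}$ in which $\alpha_1$ has the same pair of pants on both sides. Choose $X$ on which every $\alpha_j$ has length one, and let $\lambda=\sum h_j\alpha_j$ with $h_j>0$ and $\sum h_j=1$. The orbit of $(X,\lambda)$ lies in a compact subset of $\cP$ that does not depend on the weights.

The Mirzakhani measure has full support, so there are marked pairs $(X_n,\lambda_n)\to(X,\lambda)$ over which the graph of $\cO$ lies in $\Gamma$. By \eqref{eq:ortho} we may assume that $\cO_{\lambda_n}(X_n)$ converges to some $\mathcal F$ with $i(\mathcal F,\alpha_j)\leq1$. Since $i(\mathcal F,\lambda)=1$, equality holds for each $j$. In particular $\mathcal F$ and $\lambda$ bind. So $\cO(X_n,\lambda_n)$ converges to a surface $y$ with $((X,\lambda),y)\in\Gamma$, whose horizontal cylinders have circumference one and heights $h_j$.

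Each pair of pants corresponds to a theta graph of horizontal saddle connections on $y$. One of these saddle connections appears on both boundary components of the cylinder $\alpha_1$. At some time $t$ the two copies of its midpoint are vertically aligned, and then $u_ty$ has a closed geodesic of length $h_1$. Letting $h_1\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:join}]
Suppose $J$ is proper over $\cQ$. Define the closed sets
\[
\cK=\{w\in\cP:\{w\}\times\cQ\subseteq J\},\qquad S=\{s\in\bR:\Gamma_s\subseteq J\}.
\]
The set $\cK$ is invariant, and it is compact by properness. By Corollary \ref{cor:bounded} it consists of toral points. By mixing, the shifted graph measures on $\Gamma_s$ converge to the product measure as $|s|\to\infty$. If $S$ were unbounded, $J$ would thus be all of $\cP\times\cQ$, which is not proper. So $S$ is compact.

Almost every $z\in\cQ$ has the following three properties: it satisfies Theorem \ref{theo:main}, its orbit equidistributes, and the orbit of $(\cO^{-1}z,z)$ is dense in $\Gamma$. Take such a $z$, and suppose $(w,z)\in J$. By properness, $w$ pinches only with $z$.

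If $w$ is not toral, then $w=E_s\cO^{-1}z$ for some $s$. The orbit closure of $(w,z)$ is then $\Gamma_s$, so $s\in S$. If $w$ is toral, any limit of the orbital averages of $(w,z)$ is a measurable joining of a flow with discrete spectrum and a mixing flow. Such a joining is the product \cite{Fur}. Its support contains $\{w\}\times\cQ$, so $w\in\cK$. This proves (1).

The same argument with the factors exchanged proves (2), since Lemma \ref{lem:improper} shows that $J$ contains no $\Gamma_s$ in that case.

Finally, given $(S,\cK)$ with $S\neq\emptyset$, let $J$ be the union of $\cK\times\cQ$ and the closure of $\{(E_s\cO^{-1}z,z):s\in S,\ z\in\cQ\}$. This is a topological joining, and it is proper over $\cQ$ by Lemma \ref{lem:compare}. Its fiber over a point of continuity $z$ of $\cO^{-1}$ is $\cK\cup\{E_s\cO^{-1}z:s\in S\}$. Almost every $z$ is such a point \cite{CF2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:none}]
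By Theorem \ref{theo:join}(2), a topological joining that is proper over $\cP$ contains $\cP\times\cK$ with $\cK\neq\emptyset$. Since $\cP$ is not compact, it is not proper over $\cQ$. For the second statement, the image in $\cP\times\cQ$ of a common proper extension would be a topological joining that is proper over both factors.
\end{proof}

\appendix
\section{Degenerating flat surfaces}

The following is a standard consequence of the Deligne--Mumford compactification. We include a proof of the form we use. Say that the cylinders of a flat surface $y$ are \emph{limits} of cylinders of $y_n$ if, for each cylinder $\gamma$ of $y$, there are cylinders $\gamma_n$ of $y_n$ with $\hol(\gamma_n)\to\hol(\gamma)$ whose heights have lower limit at least the height of $\gamma$.

\begin{lemma}\label{lem:degenerate}
Every sequence $y_n\in\cQ$ has a subsequence for which one of the following holds.
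\begin{enumerate}
\item It converges to some $y\in\cQ$, whose cylinders are limits of cylinders of $y_n$.
\item There is a flat surface $y$ with $\dim H(y)<d$ whose cylinders are limits of cylinders of $y_n$.
\item There are cylinders on $y_n$ whose heights all tend to infinity and whose union has area tending to one.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y_n=(Y_n,q_n)$. After passing to a subsequence, $Y_n$ converges to a stable curve. Since $\int|q_n|=1$, we may also assume that $q_n$ converges, locally uniformly away from the nodes, to an integrable differential $q$. Compact sub-cylinders of $q$ persist under such convergence. If there are no nodes, we are in case (1).

Suppose there are nodes, and $q$ is non-zero on a component of genus $g'$ with $k$ punctures. Let $y$ be this component with its punctures marked. It has at most $k$ poles, and so at most $4g'-4+2k$ singularities of odd order. By \eqref{eq:dim}, $\dim H(y)\leq\max(6g'-6+2k,2g')<d$. This is case (2).

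Suppose finally that $q=0$. Choose plumbing coordinates $zw=t_n$, with $|z|,|w|<1$, at each node. The area outside these necks tends to zero. On a neck, Laurent expansion and Cauchy's estimates give
\[
q_n=\bigl(c_n+o(|z|+|w|)\bigr)\,dz^2/z^2
\]
uniformly as $n\to\infty$. So the neck has area $2\pi|c_n|\ell_n+o(1)$, where $\ell_n=\log(1/|t_n|)$. We may assume that this area converges for each neck, and we discard the necks for which the limit is zero.

On any other neck, $|c_n|$ is comparable to $1/\ell_n$. The annulus $\{|z|,|w|<\ell_n^{-2}\}$ carries all but $o(1)$ of its area, and on this annulus
\[
\sqrt{q_n}=\sqrt{c_n}\,\bigl(1+O(\ell_n(|z|+|w|))\bigr)\,dz/z.
\]
Integrating over $|z|=|t_n|^{1/2}$ shows that the period of the annulus is
\[
P_n=2\pi i\sqrt{c_n}\,\bigl(1+O(\ell_n|t_n|^{1/2})\bigr).
\]
Integrating radially then shows that the flat coordinate is $\frac{P_n}{2\pi i}(\log z+o(1))$ throughout the annulus. Hence all but $o(1)$ of its area lies in a cylinder of circumference $|P_n|\to0$. The height of this cylinder tends to infinity, and we are in case (3).
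\end{proof}

\end{document}
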